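\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} {\it #2}}

\begin{document}

\title[Liouville theorems for gradient systems]{The optimal half-space Liouville theorem for gradient systems without scale invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bounded nonnegative solutions of systems $-D\Delta U=\nabla F(U)$, neither cooperative nor scale invariant, for which $|\nabla F|\lesssim|U|^q$ and $\xi\cdot\nabla F\gtrsim|U|^p$ on bounded sets. For the Dirichlet problem in a half-space, Quittner and Souplet proved a Liouville theorem when $p<n/(n-2)$, $q$ is close to $p$, and $F$ satisfies a Pohozaev type condition. We remove that condition and show that, for $n\ge3$, the theorem holds for all such systems if and only if
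$$(n-3)p\le n-1\quad\hbox{and}\quad 2(q+1)>(n-1)(p-1).$$
Below the Sobolev exponent, our counterexamples also satisfy the Pohozaev type condition.

In the whole space we replace the closeness of $p$ and $q$ by an explicit inequality, which is optimal for $n=3$, and we show that some relation between $p$ and $q$ is necessary for $n=3,4,5$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
This article deals with the elliptic system
\begin{equation}\label{whole}
-D\Delta U=f(U)\quad\hbox{in }\R^n
\end{equation}
and with the corresponding Dirichlet problem
\begin{equation}\label{half}
-D\Delta U=f(U)\quad\hbox{in }\R^n_+=\{x_n>0\},\qquad U=0\quad\hbox{on }\partial\R^n_+.
\end{equation}
Here $n\ge2$, $D$ is a diagonal $m\times m$ matrix with positive entries, and $f=\nabla F$ with $F\in C^1(\R^m)$, $F(0)=0$. A \emph{solution} is a strong solution with nonnegative components, continuous up to the boundary.

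Let $1<q\le p$ and $\xi\in(0,\infty)^m$. We consider the following conditions, required for all $M>0$ and $U\in[0,M]^m$, with constants $c_M,C_M>0$:
\begin{gather}
|f(U)|\le C_M|U|^q,\label{H1}\\
\xi\cdot f(U)\ge c_M|U|^p,\label{H2}\\
2nF(U)-(n-2)U\cdot f(U)\ge c_M|U|^{p+1}.\label{H3}
\end{gather}
Put $p_S=(n+2)/(n-2)_+$. Let $p^*=p_S$ if $n\le4$ and $p^*=(n-1)/(n-3)$ if $n\ge5$. Our starting point is the following result of Quittner and Souplet \cite[Theorem~2.1]{QS}.

\medskip\noindent{\bf Theorem A.} {\it Let $1<p_0<p^*$ for problem \eqref{whole}, and $1<p_0<n/(n-2)$ for problem \eqref{half}. If $p$ and $q$ are close enough to $p_0$ and \eqref{H1}--\eqref{H3} hold, then the only bounded solution is $U\equiv0$.}\medskip

In the whole space the exponent $p^*$ cannot be raised, as Bian and Yang \cite{BY} recently showed.

\medskip\noindent{\bf Theorem B.} {\it Let $n\ge5$ and $p^*<p<p_S$. There is a homogeneous system of two equations, satisfying \eqref{H1}--\eqref{H3} with $q=p$, for which \eqref{whole} has a nontrivial bounded solution.}\medskip

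Two questions remain: what is the correct exponent in the half-space, and must $q$ be close to $p$? For $n\ge3$ we answer both in the half-space. In the whole space we answer the second one completely for $n=3$ and partly for $n\ge4$.

\subsection{Existing methods and results}
By \eqref{H2}, a positive combination $v$ of the components satisfies $-\Delta v\ge cv^p$. This alone excludes nontrivial solutions when $p\le n/(n-2)_+$ in $\R^n$ \cite[Theorem~8.4]{QSb} and when $p\le(n+1)/(n-1)$ in $\R^n_+$ \cite{BCDN}. Beyond these exponents, the known methods use additional structure.

\smallskip
$\bullet$ Moving spheres \cite{RZ} require cooperativity, and proportionality of components \cite{MSS} requires special algebraic forms of $f$.

$\bullet$ For scale invariant Schr\"odinger systems, the half-space problem was reduced to the whole space problem in \cite{DWW,DW}, by rescaling and variational identities.

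$\bullet$ Pohozaev identities on well chosen spheres were introduced in \cite{SZ,Sou} and applied to gradient systems in \cite{QS12}. Theorem~A is proved in this way.

\smallskip
In the half-space we use the identity associated with translations in $x_n$, which goes back to Esteban and Lions \cite{EL}. We localize it with the displacement field of a bent thin plate. The error terms then carry a factor $x_n$, which is the weight in the available a priori estimate. For the counterexamples we construct the solution first and the nonlinearity afterwards, using tools from the isometric embedding problem \cite{Na,Gu}.

\subsection{Outline}
The results are stated in Section~\ref{sec2}. The Liouville theorems in the half-space and in the whole space are proved in Sections~\ref{sec3} and~\ref{sec4}. Section~\ref{sec5} contains the counterexamples. A lemma on the divergence equation is proved in the appendix.

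\section{Liouville type theorems}\label{sec2}

Throughout the paper we write
$$\alpha=\frac2{p-1},\qquad d=n-2-\alpha=n-\alpha p.$$

\subsection{The half-space}

\begin{theorem}\label{thm1}
Let $n\ge2$ and $1<q\le p$, with
\begin{equation}\label{range}
(n-3)p\le n-1\quad\hbox{and}\quad 2(q+1)>(n-1)(p-1).
\end{equation}
If \eqref{H1} and \eqref{H2} hold, then every bounded solution of \eqref{half} vanishes identically.
\end{theorem}

\begin{remark}
Condition \eqref{H3} is not assumed. The second inequality in \eqref{range} follows from the first if $n\ge5$ or if $q=p$. Thus for $n\ge5$ the theorem covers the entire range $1<q\le p\le p^*$. For $q=p$ it covers all $p>1$ if $n\le3$, and all $p\le p_S=3$ if $n=4$.
\end{remark}

The following application to multi-power Schr\"odinger systems extends the half-space part of \cite[Corollary~2.1]{QS}, where $r_1<n/(n-2)$ and all powers are at most $p_S$.

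\begin{corollary}
Let $m=2$ and
$$F(U)=\sum_{i=1}^k b_i\bigl(u_1^{r_i+1}+u_2^{r_i+1}+2\lambda_i(u_1u_2)^{(r_i+1)/2}\bigr),$$
where $1<r_1<\dots<r_k$, $b_i>0$, $\lambda_i\ge-1$ and $\lambda_1>-1$. If $(n-3)r_1\le n-1$, then \eqref{half} has no nontrivial bounded solution.
\end{corollary}

Indeed, \eqref{H1} and \eqref{H2} hold with $p=q=r_1$ and $\xi=(1,1)$, because $(u_1^a-u_2^a)(u_1^{a+1}-u_2^{a+1})\ge0$ for $a=(r_i-1)/2$.

\subsection{The whole space}
Only the case $n\ge3$, $p>n/(n-2)$ needs attention. Set
$$b=\frac{(n-3)(q-1)}{2(p+1)-(n-1)(q-1)},\qquad
\theta=\begin{cases}q+1-p,&n=3,4,\\ 1,&n\ge5.\end{cases}$$

\begin{theorem}\label{thm2}
Let $n\ge3$, $n/(n-2)<p<p^*$ and $1<q\le p$, with
\begin{equation}\label{range2}
d<\theta(1-d+b).
\end{equation}
If \eqref{H1}--\eqref{H3} hold, then every bounded solution of \eqref{whole} vanishes identically.
\end{theorem}

\begin{remark}
(a) For $q=p<p^*$ we have $\theta=1$ and
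$$1-2d+b=\frac{2(1-d)(n-2-2d)}{n-1-2d}>0.$$
So \eqref{range2} holds near the diagonal, and Theorem~A is recovered.

(b) For $n=3$, condition \eqref{range2} reads $2(q+1)>3(p-1)$. For $n\ge5$ it holds for every $q>1$ when $p\le(2n-1)/(2n-5)$.
\end{remark}

\subsection{Optimality}

\begin{theorem}\label{thm3}
Let $n\ge3$, $1<q\le p$ and $D=I$.

(i) If \eqref{range} fails, there exist $m$ and $F$ satisfying \eqref{H1} and \eqref{H2} such that \eqref{half} has a positive bounded classical solution. If $p<p_S$, then $F$ can be chosen to satisfy \eqref{H3} as well.

(ii) If $n/(n-2)<p<p_S$ and $2(q+1)\le n(p-1)$, there exist $m$ and $F$ satisfying \eqref{H1}--\eqref{H3} such that \eqref{whole} has a positive bounded classical solution.
\end{theorem}

\begin{remark}
(a) Thus \eqref{range} is the exact range of the half-space Liouville property for $n\ge3$. For $p<p_S$ this remains so under all the hypotheses of Theorem~A.

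(b) In the whole space, Theorem~A becomes false for $n=3,4,5$ if no relation between $p$ and $q$ is imposed. For $n=3$ and $p<5$, the Liouville property holds exactly when $p\le3$ or $2(q+1)>3(p-1)$. For $n=3,4,5$ it holds for all $q\in(1,p]$ exactly when $p\le3$, $2$, $9/5$, respectively.

(c) For $n\ge4$ a gap remains in the whole space between Theorem~\ref{thm2} on one side and Theorems~B and~\ref{thm3}(ii) on the other. We have not been able to close it. We do not treat optimality for $n=2$. Our examples have many components and are not homogeneous.
\end{remark}

\section{Proof of Theorem~\ref{thm1}}\label{sec3}

\subsection{Notation and preliminaries}
In this section and the next, $U$ is a bounded solution and constants may depend on $U$. Replacing $U$ by $D^{1/2}U$ and rescaling $\xi$, we may assume $D=I$ and $\xi_i\ge1$. Put
$$v=\xi\cdot U,\qquad \mu=-\Delta v,\qquad e=|\nabla U|^2+v^{q+1}.$$
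Then $|U|\le v\le C|U|$, $\mu\ge cv^p$, $|\Delta U|\le Cv^q$ and $|F(U)|\le Cv^{q+1}$. By elliptic regularity, $U\in W^{2,r}_{loc}$ up to the boundary for all finite $r$, and $\nabla U$ is continuous and bounded. The stress-energy tensor
$$T_{ij}=\partial_iU\cdot\partial_jU-\bigl(\tfrac12|\nabla U|^2-F(U)\bigr)\delta_{ij}$$
satisfies $|T|\le Ce$ and $\dv T=0$.

Let $(D_R,\omega,k)$ stand for $(B_R,1,0)$ in the whole space and for $(B_R\cap\R^n_+,x_n,1)$ in the half-space. The first estimate below is known; see \cite[Section~5]{QS}.

\begin{lemma}\label{lem1}
For $R\ge1$ we have
\begin{gather}
\int_{D_R}\omega\,(\mu+v^p+R^{-2}v)\le CR^{d+k},\label{est1}\\
\int_{D_R}\omega\,e\le CR^{n+k-\alpha\min(p,q+1)}.\label{est2}
\end{gather}
If $\beta:=q+1-p>0$, then for all $\delta>0$, with $C$ independent of $\delta$,
\begin{equation}\label{est3}
\int_{D_R\cap\{v\le\delta\}}\omega\,(e+R^{-2}v^2)\le C\delta^\beta R^{d+k}.
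\end{equation}
Moreover, $\int_{B(z,R)}v^p\le CR^d$ whenever $B(z,2R)$ lies in the domain.
\end{lemma}

\begin{proof}
Let $\zeta\in C_c^\infty(B_2)$ be radial, with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. Put $\varphi=\omega\,\zeta^{\alpha p}(x/R)$. Since $\zeta$ is radial, $|\Delta\varphi|\le CR^{-2}\omega\,\zeta^\alpha(x/R)$. Hence
$$c\int v^p\varphi\le\int\mu\varphi=-\int v\Delta\varphi\le CR^{-2+(n+k)(p-1)/p}\Bigl(\int v^p\varphi\Bigr)^{1/p}.$$
Together with H\"older's inequality this gives \eqref{est1}. The same argument with $\omega=1$ gives the last assertion.

Next multiply the $i$-th equation by $\min(u_i,\delta)\varphi$, where $0<\delta\le\infty$. With $J(u)=\int_0^u\min(t,\delta)\,dt$ we get
$$\int_{\{u_i\le\delta\}}|\nabla u_i|^2\varphi=\int f_i(U)\min(u_i,\delta)\varphi+\int J(u_i)\Delta\varphi.$$
Since $u_i\le v$, the left-hand side of \eqref{est3} is therefore at most
$$C\int_{D_{2R}}\omega\,(v^q+R^{-2}v)\min(v,\delta).$$
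For $\delta=\infty$, this and \eqref{est1} give \eqref{est2}: use H\"older's inequality if $q+1<p$, and the boundedness of $v$ otherwise. For \eqref{est3}, note that $\beta\le1$, so that $\min(v,\delta)\le\delta^\beta v^{1-\beta}$.
\end{proof}

\subsection{The case $(n-3)p<n-1$}
Write $x=(x',x_n)$. Take nonnegative $\phi\in C_c^\infty(\{|x'|<1\})$ and $\chi\in C_c^\infty(-1,1)$, both equal to $1$ near the origin, and set
$$X(x)=\chi(x_n)\bigl(-x_n\nabla\phi(x'),\ \phi(x')\bigr).$$
The symmetric part of $\nabla X$ has entries $-x_n\chi\,\partial_{ij}\phi$, $-\frac12x_n\chi'\partial_i\phi$ and $\chi'\phi$, where $i,j<n$. All of them vanish for $x_n=0$. Hence the symmetric gradient $\mathcal E_R$ of $X(x/R)$ is supported in $B_{2R}$ and satisfies
\begin{equation}\label{strain}
|\mathcal E_R|+x_n|\nabla\mathcal E_R|\le Cx_nR^{-2}.
\end{equation}
On the boundary, $Te_n=\frac12|\partial_nU|^2e_n$. The divergence theorem thus gives
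\begin{equation}\label{force}
I_R:=\frac12\int_{\R^{n-1}}|\partial_nU(x',0)|^2\phi(x'/R)\,dx'=-\int_{\R^n_+}T:\mathcal E_R.
\end{equation}
It suffices to show that $I_R\to0$. Indeed, then $\partial_nv=0$ on the boundary, and Hopf's lemma for the nonnegative superharmonic function $v$ gives $v\equiv0$.

By \eqref{est2} and \eqref{strain},
\begin{equation}\label{IR}
I_R\le CR^{n-1-\alpha\min(p,q+1)}.
\end{equation}
Condition \eqref{range} says that $\alpha p\ge n-1$ and $\alpha(q+1)>n-1$. This proves the theorem unless $\alpha p=n-1$.

\subsection{The case $(n-3)p=n-1$}
Now $n\ge4$, $d=1$ and $\beta=q+1-p>0$. By \eqref{IR}, $\partial_nv(\cdot,0)\in L^2(\R^{n-1})$. Fix $\delta,\eps\in(0,1)$ and let $E=\{v>\delta\}$. Since $\nabla v$ is bounded, there is $r_0=r_0(\delta)<1/2$ such that
\begin{equation}\label{mass}
B(z,r_0)\subset\R^n_+\quad\hbox{and}\quad\mu\ge c\delta^p\ \hbox{ in }B(z,r_0),\qquad z\in E.
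\end{equation}

\step{1}{The set $E\cap\{x_n\le h\}$ is bounded for each $h$.}
The function $v$ dominates the Green potential of $\mu$. If $z\in E$ and $z_n\le h$, then \eqref{mass} gives $\partial_nv(x',0)\ge c(\delta,h)>0$ for $|x'-z'|\le1$. As $\partial_nv(\cdot,0)\in L^2$, such points $z$ form a bounded set.

\step{2}{Collapsing $E$.}
We claim that there is $\ell_0=\ell_0(\delta,\eps)$ with the following property. If $B=B(z,\ell)$ with $z_n=4\ell$ and $\ell\ge\ell_0$, there is a Lipschitz map $\Psi:B\to\R^n$ such that
\begin{equation}\label{Psi}
|\Psi_i-x_i|\le\eps\ell,\qquad|\nabla\Psi_i|\le\eps+1_{B\setminus E}\quad\hbox{a.e.}
\end{equation}
We use a variant of the width functions of \cite{ACP}, namely
$$\Psi_i(x)=\inf_\gamma\Bigl\{\gamma_i(0)+\int_\gamma(\eps+1_{B\setminus E})\,ds\Bigr\},$$
where $\gamma:[0,1]\to B$ is a Lipschitz path with $\gamma(1)=x$. Clearly $\Psi_i\le x_i$, and the gradient bound holds because $E$ is open.

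Suppose that $\Psi_i(x)<x_i-\eps\ell$ for some $x$, and let $\gamma$ be a path witnessing this. Then $\gamma$ has length at most $2\ell/\eps$, and the projection of $\gamma\cap E$ on the $i$-th axis has measure at least $\eps\ell$. So $\gamma\cap E$ contains a $1$-separated set $Z$ with at least $\eps\ell/2$ points.

Let $t$ run over the powers of $2$ in $[1,\ell/\sqrt n]$, and let $Q_t(x)$ be the dyadic cube of side $t$ containing $x$. By \eqref{mass} and the lower bound for the Green function of $4B$, we have in $2B$
$$v(x)\ge c\sum_{y\in Z}(1+|x-y|)^{2-n}\ge c\sum_tt^{2-n}\,\#\bigl(Z\cap Q_t(x)\bigr).$$
Here and in the next display, $c$ depends on $\delta,\eps$ but not on $B$. At most $C\ell/(\eps t)$ dyadic cubes of side $t$ meet $\gamma$. By H\"older's inequality,
$$\int_{2B}v^p\ge c\sum_tt^{n-(n-2)p}\,\ell^p(\ell/t)^{1-p}=c\,\ell\sum_tt^{n-1-(n-3)p}\ge c\,\ell\log\ell.$$
For large $\ell$ this contradicts the bound $\int_{2B}v^p\le C\ell$ of Lemma~\ref{lem1}. The claim follows.

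\step{3}{Conclusion.}
Let $B$ be as in Step~2 and let $A\in C_c^\infty(B)$ be a matrix field. Testing $\dv T=0$ with $A(x)(\Psi(x)-x)$ and using \eqref{Psi}, we obtain
$$\Bigl|\int T:A\Bigr|\le C\int_Be\,(|A|+\ell|\nabla A|)(\eps+1_{B\setminus E}).$$
Cover $\R^n_+$ by balls $B(z,z_n/4)$ with bounded overlap, and split $\mathcal E_R$ by a Whitney partition of unity. Apply the last inequality on the balls of radius at least $\ell_0$. The other balls lie in $\{x_n<5\ell_0\}$, and there we use $|T|\le Ce$. From \eqref{strain} and \eqref{force} we get
$$I_R\le CR^{-2}\int_{D_{4R}}x_n\,e\,\bigl(\eps+1_{\{v\le\delta\}}+1_{E\cap\{x_n<5\ell_0\}}\bigr),$$
with $C$ independent of $\delta$ and $\eps$. By \eqref{est2}, \eqref{est3} and Step~1, $\limsup I_R\le C(\eps+\delta^\beta)$. Hence $I_R\to0$, and Theorem~\ref{thm1} is proved.\qed

\section{Proof of Theorem~\ref{thm2}}\label{sec4}

We follow the feedback scheme of \cite{Sou,QS12,QS}, with potential estimates in place of interpolation on the sphere. Assume $U\not\equiv0$ and let $H(R)=\int_{B_R}v^{p+1}$. By \eqref{H3} and the Pohozaev identity \cite[Section~5]{QS},
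\begin{equation}\label{Poh}
H(R)\le CR\int_{S_\rho}(e+R^{-2}v^2),\qquad R<\rho<2R,
\end{equation}
where $S_\rho=\partial B_\rho$. Our assumptions give $0<d<1$, $\theta>0$ and
$$\lambda:=\frac{2(p+1)}{q-1}-n\ge n-2-2d>\max(0,n-4).$$
In particular $b=(n-3)/(\lambda+1)\in[0,1)$. For large $R$ put
$$\eta=H(3R)/R,\qquad t_0=\eta^{-1/(\lambda+1)}.$$
Since $c/R\le\eta\le CR^{d-1}$, we have $1\le t_0\le R/2$. Also $t_0^{3-n}=\eta^b$.

\step{1}{Measure argument.}
Let $A_t=\{x:||x|-\rho|<t\}$. By \eqref{est1} and the weak type bound for the maximal function on the line, all $\rho\in(R,2R)$ outside a set of measure $R/2$ satisfy
\begin{equation}\label{good}
\int_{A_t}\mu\le CtR^{d-1},\qquad\int_{A_t}v^{p+1}\le Ct\eta,\qquad0<t\le R.
\end{equation}

\step{2}{Pointwise bounds.}
We claim that $v^{q-1}\le Ct_0^{-2}$ in $A_{t_0}$; the argument is of doubling type \cite{PQS}. Let $x_0$ maximize $v^{(q-1)/2}\dist(\cdot,\partial A_{2t_0})$ over $\overline{A_{2t_0}}$, and put $r=v(x_0)^{-(q-1)/2}$. We must bound the maximum, so we may assume that it exceeds $2$. Then $B(x_0,r)\subset A_{2t_0}$, and in this ball $v\le Cv(x_0)$ and $|\Delta v|\le Cr^{-2}v(x_0)$. By the gradient estimate, $v\ge v(x_0)/2$ in $B(x_0,cr)$. Thus
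$$cr^{-\lambda}\le\int_{A_{2t_0}}v^{p+1}\le Ct_0\eta=Ct_0^{-\lambda}.$$
So $r\ge ct_0$, and the maximum is at most $2t_0/r\le C$. This proves the claim.

Consequently $|\Delta U|\le Ct_0^{-2}v$ in $A_{t_0}$. For $x\in S_\rho$, let $\bar v(x)$ be the mean of $v$ over $B(x,t_0)$. The local maximum principle and the gradient estimate give
\begin{equation}\label{point}
v(x)\le C\bar v(x),\qquad e(x)+R^{-2}v^2(x)\le Ct_0^{-2}\bar v^2(x).
\end{equation}
Differentiating the mean of $v$ over $B(x,t)$ in $t$ and using \eqref{est1}, we also have
\begin{equation}\label{pot}
\bar v(x)\le CR^{-\alpha}+C\int_{t_0}^Rt^{1-n}\mu_t(x)\,dt,\qquad\mu_t(x):=\int_{B(x,t)}\mu.
\end{equation}

\step{3}{Feedback estimate.}
Let $n\le4$. By \eqref{good}--\eqref{pot}, $v\le\delta:=CR^{d-1}\eta^b\log R$ on $S_\rho$. The number $\delta$ does not depend on $\rho$. So by \eqref{est3} we can choose $\rho$ in Step~1 such that
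$$\int_{S_\rho}(e+R^{-2}v^2)\le C\delta^\theta R^{d-1}.$$

Let $n\ge5$. By \eqref{good}, $\mu_t\le CtR^{d-1}$ on $S_\rho$ and $\int_{S_\rho}\mu_t\le Ct^nR^{d-1}$. Minkowski's inequality in \eqref{pot} yields
$$\|\bar v\|_{L^2(S_\rho)}\le CR^{d-1}t_0^{(5-n)/2}\log R.$$
By \eqref{point}, $\int_{S_\rho}(e+R^{-2}v^2)\le CR^{2d-2}\eta^b\log^2R$.

In both cases \eqref{Poh} gives
$$H(R)\le CR^{d-\theta(1-d+b)}(\log R)^2\,H(3R)^{b\theta}.$$
Since $b\theta\le1$ and $H\ge c$, condition \eqref{range2} implies $H(3R)/H(R)\to\infty$. This contradicts $H(R)\le CR^n$.\qed

\section{Proof of Theorem~\ref{thm3}}\label{sec5}

Condition \eqref{H1} becomes stronger as $q$ increases. It is therefore enough to treat three cases:
\begin{itemize}
\item[(a)] $\Omega=\R^n_+$, \ $q=p$, \ $\alpha<n-3$;
\item[(b)] $\Omega=\R^n_+$, \ $1<q<p$, \ $\alpha(q+1)=n-1$;
\item[(c)] $\Omega=\R^n$, \ $1<q<p<p_S$, \ $\alpha(q+1)=n$, \ $\alpha<n-2$.
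\end{itemize}
In all of them $\alpha<n-2$.

In suitable orthonormal coordinates the solution will be $U=(s,V,L)$. The function $s$ is positive and is driven by a chain of sources along the $x_n$-axis. The map $V$ is small and oscillatory, and its stress balances the forces on these sources. The map $L$ records the position, so that $F$ can be prescribed along the range of $U$.

\subsection{Notation and preliminaries}
Let $\mathcal Q=(-2,2)^n$ and $\rho=2\sqrt n$, and write $dV^2=(\partial_kV\cdot\partial_lV)_{k,l}$. Recall that $X$ is a conformal Killing field if the trace-free part $\mathcal KX$ of its symmetric gradient vanishes. The first lemma is known in much greater generality \cite{IMOT}; a proof is given in the appendix.

\begin{lemma}\label{lemdiv}
Let $n\ge3$. If $g\in C_c^\infty(\mathcal Q;\R^n)$ is $L^2$-orthogonal to all conformal Killing fields, then $g=\dv S$ for some trace-free symmetric tensor $S\in C_c^\infty(\mathcal Q)$. The map $g\mapsto S$ can be chosen linear and continuous in the $C^\infty$ topology.
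\end{lemma}

The second lemma is G\"unther's form \cite{Gu} of Nash's perturbation theorem. A map is called free if its first and second derivatives are linearly independent at each point.

\begin{lemma}\label{lemG}
Let $\iota:S^n\to\R^N$ be a smooth free embedding. On a neighborhood of $0$ in the space of $C^{3,1/2}$ symmetric $2$-tensors on $S^n$, there is a Lipschitz map $H\mapsto\iota_H\in C^{3,1/2}(S^n;\R^N)$ with $\iota_0=\iota$ and $d\iota_H^2=d\iota^2+H$.
\end{lemma}

In G\"unther's proof, $\iota_H-\iota$ is the small fixed point of a map $u\mapsto\mathcal LH+\mathcal B(u,u)$, with $\mathcal L$ bounded linear and $\mathcal B$ bounded bilinear. This gives the Lipschitz dependence.

For $j\ge0$ define
$$\ell_j=1,\ \ x_j=(8\rho+j)e_n\ \hbox{ in case (a)},\qquad \ell_j=\bigl(1+\tfrac1{8\rho}\bigr)^j,\ \ x_j=8\rho\,\ell_je_n\ \hbox{ otherwise},$$
and
$$\psi_j(y)=x_j+\ell_jy,\qquad\Lambda_j=\ell_j^{-\alpha(q+1)},\qquad k_j^2=\ell_j^{\alpha(p-q)}=\ell_j^{2\alpha+2}\Lambda_j.$$
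Note that $x_{j+1}=\psi_j(e_n)$, and that $\psi_j^{-1}\circ\psi_{j+1}$ does not depend on $j$. Fix a nonnegative radial $\varphi\in C_c^\infty(B_{1/4})$ with integral $1$.

We call a sequence of smooth fields on a fixed ball or cube \emph{admissible} if it is bounded in every $C^k$ and converges uniformly with error $O(j^{-\kappa})$ for some $\kappa>0$. By interpolation, it then converges at a polynomial rate in every $C^k$.

\subsection{Construction of the solution}\mbox{}

\step{1}{The function $s$.}
Let $\sigma=\sum_j\sigma_j$ with $\sigma_j=\ell_j^{-\alpha p}\varphi\circ\psi_j^{-1}$. In case (a) we multiply $\sigma_0$ by a large constant $A$, to be fixed in Step~2.

Write $\langle x\rangle=(1+|x|^2)^{1/2}$. In cases (b) and (c) put $\omega=\langle x\rangle$ and $a=\alpha$. In case (a) put $\omega=\langle x'\rangle$ and fix $a$ with $\max(\alpha,\frac{n-3}2)<a<n-3$. Then $w=\omega^{-a}$ satisfies
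$$-\Delta w\ge c\,\omega^{-2}w,\qquad w^{p-1}\le\omega^{-2},\qquad\sigma\le C\omega^{-2}w.$$
If $G$ is the Green operator of $\Omega$, it follows that $G(\omega^{-2}w)\le Cw$. So for small $\eps>0$, the map $s\mapsto G(\sigma+\eps s^p)$ is a contraction of a set $\{0\le s\le Cw\}$ in the norm $\|s/w\|_\infty$. Its fixed point is smooth and positive in $\Omega$, invariant under $O(n-1)$, and satisfies
\begin{equation}\label{eqs}
-\Delta s=\sigma+\eps s^p,\qquad s|_{\partial\Omega}=0,\qquad s+\omega|\nabla s|\le Cw.
\end{equation}
The gradient bound comes from the usual interior and boundary estimates. Since $s\ge G\sigma_j$, we have
\begin{equation}\label{sizes}
C_0^{-1}\le\ell_j^\alpha s\le C_0\quad\hbox{on }\psi_j(B_{7\rho}),
\end{equation}
and $\ell_j^\alpha s\circ\psi_j$ is bounded in every $C^k(B_{7\rho})$.

Let $K(s)=\eps s^{p+1}/(p+1)$ and $T^s=\nabla s\otimes\nabla s-(\frac12|\nabla s|^2-K(s))I$. Then $\dv T^s=-\sigma\nabla s$ and $|T^s|\le C\omega^{-2a-2}$. In case (c) we have $2a+2>n$, whence
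\begin{equation}\label{zero}
\sum_{j\ge0}\int\sigma_j\partial_ns=0.
\end{equation}

In case (a) we need the behavior as $x_n\to\infty$. The same fixed point argument in $\R^n$, with source $\bar\sigma=\sum_{j\in\mathbb Z}\varphi(\cdot-x_j)$, gives an $x_n$-periodic solution $\bar s$. It satisfies the bounds in \eqref{eqs} with constants independent of $A$ and of small $\eps$.

For small $\kappa\in(0,a-\alpha)$, the function $w_1=\omega^{-\alpha}\langle x\rangle^{-\kappa}$ satisfies $-\Delta w_1\ge c\,\omega^{-2}w_1$, and $\bar s\le Cw_1$ on $\partial\Omega$. Moreover, $\sigma-\bar\sigma$ has bounded support in $\Omega$. The Green and Poisson representation of the bounded function $s-\bar s$ therefore gives
$$|s-\bar s|\le Cw_1+C\eps\,G(\omega^{-2}|s-\bar s|).$$
For $\eps$ small, depending on $A$, we iterate this starting from $|s-\bar s|\le Cw$ and get $|s-\bar s|\le Cw_1$. Hence $s\circ\psi_j$ is admissible, and $|\nabla(s-\bar s)|=O(x_n^{-\kappa})$.

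Since $2a+2>n-1$, integrating $\dv T^s$ over a slab gives
$$N_j:=\sum_{i<j}\int\sigma_i\partial_ns=\frac12\int_{\{x_n=0\}}(\partial_ns)^2-\int_{\{x_n=8\rho+j-1/2\}}T^s_{nn}.$$
The last integral converges, at a polynomial rate, to the corresponding integral for $\bar s$. As $s\ge G\sigma_0$, we conclude that
\begin{equation}\label{Nj}
N_j\to N_\infty\ \hbox{ at a polynomial rate},\qquad N_\infty\ge cA^2-C,
\end{equation}
with $c,C$ independent of $A$.

\step{2}{A stress balancing the sources.}
We construct smooth symmetric tensors $S_j$, compactly supported in $\psi_j(\mathcal Q)$, such that
\begin{equation}\label{stress}
\sum_j\dv S_j=\sigma\nabla s,\qquad2\tr S_j\ge(n-2)\sigma_js,
\end{equation}
and such that $\hat S_j:=\Lambda_j^{-1}S_j\circ\psi_j$ is admissible.

Put $g_j=\sigma_j\nabla s-\frac{n-2}{2n}\nabla(\sigma_js)$. The conformal Killing fields that commute with $O(n-1)$ form the space $\mathcal X$ spanned by
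$$X_0=e_n,\qquad X_1=x,\qquad X_2=2x_nx-|x|^2e_n.$$
This space is stable under composition with $\psi_j^{\pm1}$. Fix a three-dimensional space $\mathcal Y\subset C_c^\infty(B_{1/4};\R^n)$ of equivariant fields in duality with $\mathcal X$. Let $\tau_j\ge0$ be invariant functions in $C_c^\infty(\psi_j(\mathcal Q))$, to be chosen below. Define $h_j$ by $h_j\circ\psi_j\in\mathcal Y$ and
\begin{equation}\label{transfer}
\int h_j\cdot X=\sum_{i<j}\int\Bigl(g_i\cdot X+\frac1n\tau_i\dv X\Bigr),\qquad X\in\mathcal X.
\end{equation}

The equivariant field $g_j+h_j-h_{j+1}-\frac1n\nabla\tau_j$ is orthogonal to $\mathcal X$. By averaging over $O(n-1)$, it is orthogonal to all conformal Killing fields. By Lemma~\ref{lemdiv}, rescaled to $\psi_j(\mathcal Q)$, it equals $\dv S_j^0$ with $S^0_j$ trace-free. Since $h_0=0$, the tensors
$$S_j=S_j^0+\Bigl(\frac1n\tau_j+\frac{n-2}{2n}\sigma_js\Bigr)I$$
satisfy \eqref{stress}. By Step~1, $\ell_j\Lambda_j^{-1}g_j\circ\psi_j$ and $\Lambda_j^{-1}(\sigma_js)\circ\psi_j$ are admissible; in cases (b) and (c) they are $O(k_j^{-2})$. It remains to arrange that $\Lambda_j^{-1}\tau_j\circ\psi_j$ and $\ell_j\Lambda_j^{-1}h_j\circ\psi_j$ are admissible.

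\smallskip
{\it Cases (b) and (c).} Take $\tau_j=0$. Since $\psi_j^{-1}(x)=x/\ell_j-8\rho e_n$, it is enough to check that the sequences
$$\bigl(\Lambda_j\ell_j^{n-1+l}\bigr)^{-1}\sum_{i<j}\int g_i\cdot X_l,\qquad l=0,1,2,$$
converge exponentially. We have $\int g_i\cdot X_l=O(k_i^{-2}\Lambda_i\ell_i^{n-1+l})$, and $k_i^{-2}$ decays exponentially. The factor $\Lambda_i\ell_i^{n-1+l}$ equals $\ell_i^l$ in case (b) and $\ell_i^{l-1}$ in case (c). This settles every case except (c) with $l=0$. There, \eqref{zero} lets us replace the sum by minus its tail, and the sequence is $O(k_j^{-2})$.

\smallskip
{\it Case (a).} Take $\tau_j=\nu_j\varphi(\cdot-x_j-\zeta_je_n)$ with $\nu_j\ge0$ and $\zeta_j\in[0,1]$. The integral of $h_j$ against $X_0$ is $N_j$. Let $N_j',N_j''$ be its integrals against $X_1(\cdot-x_j)$ and $X_2(\cdot-x_j)$, and let $\gamma_j',\gamma_j''$ be those of $g_j$. Since $X_2(y-e_n)=X_2(y)-2y+e_n$, \eqref{transfer} gives
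\begin{align*}
N'_{j+1}&=N_j'+\gamma_j'+\nu_j-N_{j+1},\\
N''_{j+1}&=N_j''+\gamma_j''+2\nu_j\zeta_j-2N'_{j+1}-N_{j+1}.
\end{align*}
The sequences $\gamma_j',\gamma_j''$ converge at a polynomial rate, and their limits are bounded independently of $A$. By \eqref{Nj}, we can fix $A$ so large that, for all $j$ beyond some $j_0$,
$$\nu_j:=N_{j+1}-\gamma_j'\ge1,\qquad\zeta_j:=\frac{N_{j+1}-\gamma_j''}{2\nu_j}\in[0,1].$$
Increasing $j_0$, we may assume that $\nu_0:=\sum_{j<j_0}(N_{j+1}-\gamma_j')\ge0$. Put $\nu_j=0$ for $0<j<j_0$ and $\zeta_j=0$ for $j<j_0$. Then $N'_j=0$ and $N_j''=N''_{j_0}$ for all $j\ge j_0$. So $h_j\circ\psi_j$ and $\tau_j\circ\psi_j$ are admissible.

\step{3}{The map $V$.}
From now on $A$ and $\eps$ are fixed and $\delta>0$ is small. Constants denoted by $C$ do not depend on $\delta$; those denoted by $C_\delta$ may.

Following Nash \cite{Na}, choose finitely many unit vectors $\eta_i$ and linear forms $l_i$ such that $l_i(I)>0$ and $B=\sum_il_i(B)\,\eta_i\otimes\eta_i$ for all symmetric $B$. Let $\chi\in C_c^\infty(B_{2\rho})$ equal $1$ on $B_\rho$. For a large constant $M_0$, the functions $a_{ji}=\chi\,l_i(\hat S_j+M_0I)^{1/2}$ form admissible sequences, and
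$$\sum_ia_{ji}^2\,\eta_i\otimes\eta_i=\hat S_j+M_0\chi^2I.$$

Let $\iota(z)=(z,z\otimes z)$, which is a free embedding of $S^n$ with a rotation invariant metric. Let $\pi:\R^n\to S^n$ be a smooth $O(n)$-equivariant map that sends $B_{3\rho}$ diffeomorphically onto $S^n\setminus\{z_*\}$ and the complement of $B_{3\rho}$ to $z_*$. Define $H_j$ by $\pi^*H_j=-\delta^2\sum_ida_{ji}^2$. With Lemma~\ref{lemG}, set
$$V_j(y)=\Bigl(\bigl(\delta^2a_{ji}(y)\,e^{\sqrt{-1}\,k_j\eta_i\cdot y/\delta^2}\bigr)_i,\ \ \delta\bigl[\iota_{H_j}(\pi(y))-\iota_{H_j}(z_*)\bigr]\Bigr),$$
where $\mathbb C$ is identified with $\R^2$. Then $V_j\in C^3$ is supported in $\overline{B_{3\rho}}$, and
\begin{gather}
dV_j^2=k_j^2(\hat S_j+M_0\chi^2I)+\delta^2\mathcal R,\qquad\mathcal R:=\pi^*d\iota^2,\label{metric}\\
|V_j|\le C\delta,\qquad\bigl|\Delta|V_j|^2\bigr|\le C\delta^2,\qquad|\Delta V_j|\le C_\delta k_j^2.\label{Vj}
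\end{gather}
By symmetry, $\dv\mathcal R$ is the gradient of a radial function. Since $\Delta V\cdot\nabla V=\dv(dV^2)-\frac12\nabla\tr(dV^2)$, we obtain
$$-\Delta V_j\cdot\nabla V_j=-k_j^2\dv\hat S_j+\nabla(k_j^2\phi_j+\delta^2\phi_*).$$
Here $\phi_*$ is a fixed smooth function supported in $\overline{B_{3\rho}}$, and
$$\phi_j=\tfrac12\tr\hat S_j+\tfrac{n-2}2M_0\chi^2\ge0.$$

Fix $J$ so large that the balls $\psi_j(B_{7\rho})$ are disjoint within each residue class $r$ of $j$ modulo $J$. In cases (b) and (c), we also require the intervals $[\ell_j^{-\alpha}/(3C_0),3C_0\ell_j^{-\alpha}]$ to be disjoint within each class. Define $V=(V^r)_{0\le r<J}$ and $\Phi$ by
$$V^r=\sum_{j\equiv r}\ell_j^{-\alpha}V_j\circ\psi_j^{-1},\qquad\Phi=\sum_j\ell_j^{-\alpha(p+1)}(k_j^2\phi_j+\delta^2\phi_*)\circ\psi_j^{-1}.$$
By \eqref{stress},
\begin{equation}\label{exact}
\nabla\Phi=\sigma\nabla s-\Delta V\cdot\nabla V.
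\end{equation}
Next use $-V\cdot\Delta V=|\nabla V|^2-\frac12\Delta|V|^2$ together with \eqref{sizes}, \eqref{stress}, \eqref{metric} and \eqref{Vj}. The terms containing $M_0$ cancel, and we find
\begin{equation}\label{sign}
\begin{aligned}
2n\Phi-(n-2)(\sigma s-V\cdot\Delta V)&\ge2\sum_j\tr S_j-(n-2)\sigma s-C\delta^2s^{p+1}\\
&\ge-C\delta^2s^{p+1}.
\end{aligned}
\end{equation}
Also $|V|\le C\delta s$ and $\sigma+|\Delta V|\le C_\delta s^q$.

\step{4}{The map $L$.}
Fix $\kappa>0$ such that $\hat S_j$, and in case (a) also $s\circ\psi_j$, converge in $C^5$ at the rate $j^{-2\kappa}$. In case (a) we have $k_j=1$, so $V_j$ converges in $C^3$ at this rate, by Lemma~\ref{lemG}.

If $N\ge1+2/\kappa$, the sphere $S^{N-1}$ contains disjoint caps with centers $\beta_j$ and radii $c(j+1)^{-\kappa}$ that converge to a point. Indeed, there is room for those with $2^i\le j+1<2^{i+1}$ at distance about $2^{-i\kappa/2}$ from that point. Let $0\le\chi_j\le1$ be supported in the $j$-th cap and equal to $1$ near $\beta_j$, with $|\nabla\chi_j|\le C(j+1)^\kappa$.

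Suppose that $u_j\to u_\infty$ in $C^1(\overline{B_{4\rho}})$ at the rate $j^{-2\kappa}$, possibly only along a residue class. Then
\begin{equation}\label{ext}
\tilde u(y,\beta):=u_\infty(y)+\sum_j\chi_j(\beta)(u_j-u_\infty)(y)
\end{equation}
is of class $C^1$, because the terms have disjoint supports and $C^1$ norms $O(j^{-\kappa})$. It equals $u_j(y)$ for $\beta$ near $\beta_j$, and it is nonnegative if the $u_j$ are.

Let $b_0(y)=e^{-|y|^2/2}\chi_0(|y|)$, where $\chi_0$ is smooth and nonincreasing, equals $1$ on $[0,5\rho]$ and vanishes on $[6\rho,\infty)$. Since $b_0$ is radially strictly decreasing where it is positive, we have $-\Delta b_0=\Gamma'(b_0)$ for some $\Gamma\in C_c^1([0,\infty))$ with $\Gamma(0)=\Gamma'(0)=0$. Put $y^0=-\frac12(1,\dots,1)$ and $y^i=y^0+e_i$. Define $L=(L^r)_{0\le r<J}$, with $L^r=(L^r_0,\dots,L^r_n)$, by
$$L^r_i(x)=\delta\sum_{j\equiv r}\ell_j^{-\alpha}\,b_0\bigl(\psi_j^{-1}(x)-y^i\bigr)\,\beta_j\in\R^N.$$

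For $Z=(Z_0,\dots,Z_n)$ with all $Z_i\in\R^N\setminus\{0\}$, set
$$y(Z)=\Bigl(\log\frac{|Z_i|}{|Z_0|}\Bigr)_{1\le i\le n},\qquad\beta(Z)=\frac{Z_0}{|Z_0|},\qquad t(Z)=\frac{|Z_0|}\delta\,e^{|y(Z)-y^0|^2/2}.$$
Let $x=\psi_j(y)$ with $y\in B_{7\rho}$ and $j\equiv r$. Since $\frac12|y-y^0|^2-\frac12|y-y^i|^2=y_i$ and $\chi_0$ is monotone, we have $|y(L^r(x))|\ge|y|$ whenever the left-hand side is defined. Moreover,
\begin{equation}\label{read}
(y,\beta,t)(L^r(x))=(y,\beta_j,\ell_j^{-\alpha})\qquad\hbox{if }|y|<4\rho.
\end{equation}
Thus $L^r(x)$ determines $x$ as soon as $|y(L^r(x))|<4\rho$.

We now have a bounded map $U=(s,V,L):\overline\Omega\to\R^m$, with $m$ independent of $\delta$. It is $C^3$ in $\Omega$, vanishes on $\partial\Omega$, and satisfies $|(V,L)|\le C\delta s$.

\subsection{Construction of the nonlinearity}
We use $P=(s,V,L)$ also for the variable in $\R^m$, and work in $\{s>0\}$. Consider the following inequalities for a value $E\in\R$ and a gradient $Z\in\R^m$ at the point $P$:
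\begin{equation}\label{jet}
\begin{gathered}
|Z|\le C_\delta(|P|^q+|P|^p),\qquad Z_s\ge-C\delta^2s^p,\\
2nE-(n-2)P\cdot Z\ge-C\delta^2s^{p+1}.
\end{gathered}
\end{equation}
The last one is omitted if $p\ge p_S$. These conditions are convex in $(E,Z)$. We look for $F=K(s)+F_1+F_2$, where $F_1$ and $F_2$ satisfy \eqref{jet}.

\step{5}{The equations for $L$.}
By the choice of $J$, there are $C^1$ functions $\vartheta_r$ such that $C^{-1}s\le\vartheta_r(s)\le Cs$, $|\vartheta_r'|\le C$, and $\vartheta_r=\ell_j^{-\alpha}$ on $[\ell_j^{-\alpha}/(2C_0),2C_0\ell_j^{-\alpha}]$ for $j\equiv r$. Set
$$F_1=\delta^2\sum_{r,i}\vartheta_r(s)^{p+1}\,\Gamma\Bigl(\frac{|L^r_i|}{\delta\vartheta_r(s)}\Bigr).$$
This function is $C^1$ and satisfies \eqref{jet}. By \eqref{sizes}, $\nabla F_1(U(x))=(0,0,-\Delta L(x))$.

\step{6}{The equations for $s$ and $V$.}
It remains to find $F_2\in C^1$ satisfying \eqref{jet} and
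\begin{equation}\label{target}
F_2(U(x))=\Phi(x),\qquad\nabla F_2(U(x))=\bigl(\sigma(x),-\Delta V(x),0\bigr),\qquad x\in\Omega.
\end{equation}
By Step~3, these prescribed values and gradients satisfy \eqref{jet}.

\smallskip
{\it A function with the right values.} Let $\tilde\phi\ge0$ be the extension \eqref{ext} of $(\phi_j)$, and let $\chi_*\in C_c^\infty(0,\infty)$ equal $1$ on $[C_0^{-1},C_0]$. Put
$$E_0=\sum_r\Bigl[t^{q+1}\tilde\phi(y,\beta)+\delta^2t^{p+1}\chi_*(t/s)\,\phi_*(y)\Bigr],\qquad(y,\beta,t)=(y,\beta,t)(L^r).$$
Each term is extended by $0$ outside the closed cone $\{|y(L^r)|\le3\rho\}\cup\{L^r=0\}$. On this cone all the $|L^r_i|$ are comparable, so $E_0\in C^1$.

The first term in the bracket is nonnegative, independent of $s$ and homogeneous of degree $q+1$. It satisfies \eqref{jet}, because $q<p_S$ when $p<p_S$. The second term satisfies \eqref{jet} thanks to the factor $\delta^2$.

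By \eqref{read}, $E_0(U(x))=\Phi(x)$ in $\Omega$. For $x$ outside $\mathcal A:=\bigcup_j\psi_j(\overline{B_{3\rho}})$, we also have $\nabla E_0(U(x))=0$, as \eqref{target} requires.

\smallskip
{\it Local functions with the right gradients.} Let $\Sigma$ be the closure of $U(\mathcal A)$ in $\{s>0\}$, and let $P_0\in\Sigma$. For some $r$, the component $L^r$ of $P_0$ is nonzero and satisfies $|y(L^r)|\le3\rho$. So $|y(L^r)|<4\rho$ near $P_0$.

For $u\in\{\Phi,\sigma,s,V,\Delta V\}$, let $\tilde u$ be the extension \eqref{ext} of $(u\circ\psi_j)_{j\equiv r}$. In case (a), this sequence converges at the required rate. In cases (b) and (c), \eqref{sizes} shows that only finitely many sets $U(\psi_j(B_{4\rho}))$ meet a small neighborhood of $P_0$; we keep these terms and replace the others by $0$. Near $P_0$ define
$$E_{P_0}=\tilde\Phi+\tilde\sigma\,(s-\tilde s)-\widetilde{\Delta V}\cdot(V-\tilde V),$$
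where the extensions are evaluated at $(y,\beta)(L^r)$.

This $C^1$ function satisfies \eqref{target} at every point $U(x)$ near $P_0$. Indeed, by \eqref{read}, we have $\tilde s=s$ and $\tilde V=V$ at such a point. The derivative in $\beta$ vanishes because $\beta=\beta_j$, and the derivative in $y$ vanishes by \eqref{exact}. By continuity, $E_{P_0}$ satisfies \eqref{jet}, with doubled constants, in a neighborhood of $P_0$.

\smallskip
{\it Gluing.} Take a locally finite family of nonnegative functions $\chi^i\in C_c^\infty(\{|(V,L)|<s\})$, $i\ge1$, with $\sum\chi^i\le1$ and equality on $\Sigma$. Choose them so that each $\chi^i$ is supported in one of the above neighborhoods, and let $E_i$ be the corresponding function. For small numbers $\eps_i>0$, set
$$F_2=E_0+\sum_i\chi^i\,\eps_i\tanh\frac{E_i-E_0}{\eps_i}.$$
At the points $U(x)$ we have $E_i=E_0$. There, $F_2=E_0$ and
$$\nabla F_2=\Bigl(1-\sum_i\chi^i\Bigr)\nabla E_0+\sum_i\chi^i\nabla E_i,$$
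which gives \eqref{target}.

At an arbitrary point, let $\lambda_i=\chi^i\cosh^{-2}((E_i-E_0)/\eps_i)$. The pair $(F_2,\nabla F_2)$ differs from the convex combination
$$\Bigl(1-\sum_i\lambda_i\Bigr)(E_0,\nabla E_0)+\sum_i\lambda_i(E_i,\nabla E_i)$$
by at most $\sum_i\eps_i(2\chi^i+|\nabla\chi^i|)$. We choose $\eps_i$ so that the $i$-th term of this sum is at most $2^{-i}\delta^2\min(s^p,s^{p+1})$. Then $F_2$ satisfies \eqref{jet}.

\step{7}{Conclusion.}
Let $F=K(s)+F_1+F_2$. The first terms of $E_0$ are defined on all of $\R^m$. The remaining terms of $F$ tend to zero with their gradients as $s\to0$, and we extend them by $0$ for $s\le0$. Thus $F\in C^1(\R^m)$ and $F(0)=0$. By \eqref{eqs}, Step~5 and \eqref{target}, we have $-\Delta U=\nabla F(U)$ in $\Omega$.

Rotate $\R^m$ so that $s=\xi\cdot U$ with $\xi=m^{-1/2}(1,\dots,1)$. Since $|(V,L)|\le C\delta s$, all components of $U$ are positive in $\Omega$ when $\delta$ is small. On $[0,\infty)^m$ we have $s\le|U|\le\sqrt m\,s$. So \eqref{jet} gives \eqref{H1} and
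$$\xi\cdot\nabla F\ge(\eps-C\delta^2)s^p.$$
If $p<p_S$, it also gives
$$2nF-(n-2)U\cdot\nabla F\ge\Bigl[\eps\Bigl(\frac{2n}{p+1}-n+2\Bigr)-C\delta^2\Bigr]s^{p+1}.$$
For small $\delta$ these are \eqref{H2} and \eqref{H3}. Theorem~\ref{thm3} is proved.\qed

\section{Appendix: The trace-free divergence equation}

\begin{proof}[Proof of Lemma~\ref{lemdiv}]
Write the symmetric gradient of $X$ as $\mathcal E=\mathcal KX+\phi I$. Direct differentiation gives
\begin{gather*}
\partial_{jk}X_i=\partial_j\mathcal E_{ik}+\partial_k\mathcal E_{ij}-\partial_i\mathcal E_{jk},\\
(n-2)\partial_{ij}\phi+\delta_{ij}\Delta\phi=\partial_i(\dv\mathcal KX)_j+\partial_j(\dv\mathcal KX)_i-\Delta(\mathcal KX)_{ij}.
\end{gather*}
As $n\ge3$, every third derivative of $X$ is a fixed linear combination of second derivatives of $\mathcal KX$. By transposition, for each multi-index with $|\gamma|=3$ there is a second order operator $\mathcal L_\gamma$, with constant coefficients and trace-free symmetric values, such that $\partial^\gamma h=\dv\mathcal L_\gamma h$ for all vector fields $h$.

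Let $\mathcal P$ be the space of polynomial fields of degree at most $2$. On $\mathcal P$, the functional $X\mapsto\int g\cdot X$ vanishes on $\ker\mathcal K$. So it equals $X\mapsto-\int S_1:\mathcal KX$, where $S_1$ depends linearly on $g$ and lies in a fixed finite-dimensional space of trace-free symmetric tensors in $C_c^\infty(\mathcal Q)$.

Then $g-\dv S_1$ is orthogonal to $\mathcal P$. Integrating in one variable at a time, we can write it as $\sum_{|\gamma|=3}\partial^\gamma h_\gamma$, with $h_\gamma\in C_c^\infty(\mathcal Q)$ depending linearly and continuously on $g$. Take $S=S_1+\sum_\gamma\mathcal L_\gamma h_\gamma$.
\end{proof}

\end{document}
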